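\documentclass{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\proof}{\emph{Proof.~}}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{On compact geometries of arbitrary spherical type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every spherical Coxeter diagram is the type of a thick compact geometry. In particular, compact generalized $m$-gons exist for all $m$.
The construction also gives compact geometries of types $\mathsf{C}_n$ ($n\geq 3$), $\mathsf{F}_4$, $\mathsf{H}_3$ and $\mathsf{H}_4$ which are not covered by buildings, and thick countable geometries for every Coxeter diagram of finite rank.
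\end{abstract}

\section{Introduction}

Thick generalized $m$-gons exist for every $m\geq 3$, by a free construction of Tits~\cite{Tit77}. They are the rank two constituents of his geometries of Coxeter type~\cite{Tit81}.

Finite ones exist only for $m=3,4,6,8$, by the theorem of Feit and Higman~\cite{FH64}. A compact polygon is either connected or totally disconnected. In the connected, finite-dimensional case Knarr~\cite{Kna90} and Kramer~\cite{Kra94} proved that $m=3,4$ or $6$.

Whether a similar restriction holds in the totally disconnected case has, as far as we know, remained open. It does hold for infinite Moufang polygons, which lie at infinity of Bruhat--Tits buildings by Grundh\"ofer, Kramer, Van Maldeghem and Weiss~\cite{GKVW12}. Other examples are the planes of Grundh\"ofer~\cite{Gru88}, who studied them by means of inverse limits, and the boundaries of exotic affine buildings~\cite{GV90}. Here again $m=3,4$ or $6$.

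In higher rank, Kramer and Lytchak~\cite{KL14} classified the homogeneous compact geometries of irreducible spherical type with connected panels. Only two of these, both of type $\mathsf{C}_3$, are not 2-covered by a building. Their Problems 1 and 4 ask for further geometries without such a covering: of types $\mathsf{C}_n$ ($n\geq4$), $\mathsf{F}_4$, $\mathsf{H}_3$ and $\mathsf{H}_4$, and among the non-homogeneous compact geometries, respectively. Struyve~\cite{Str15}, following an indication of Tits, gave free constructions for the diagrams without a subdiagram $\mathsf{A}_3$ and for a class containing $\mathsf{C}_n$ and $\mathsf{H}_4$. These constructions do not provide a compact topology.

We prove that compactness puts no restriction on a spherical diagram (Theorem~\ref{thm:compact}). There are compact totally disconnected generalized $m$-gons for every $m$, and there are compact geometries of types $\mathsf{C}_n$ ($n\geq 3$), $\mathsf{F}_4$, $\mathsf{H}_3$ and $\mathsf{H}_4$ which are not 2-covered by buildings. Without topology we can treat all Coxeter diagrams of finite rank: each is the type of a thick geometry, and one without a 2-covering by a building exists exactly when the diagram contains $\mathsf{C}_3$ or $\mathsf{H}_3$ (Theorem~\ref{thm:countable}).

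The starting point is the description of the two exceptional geometries by Schillewaert and Struyve~\cite{SS17}. There a line is a pair $[a,b]$ whose first entry describes a line of one fixed projective plane, and a plane is a map $\phi$ selecting a single line $[a,\phi(a)]$ for each $a$. The residues of the planes are then automatically correct, and what remains is to find a generalized quadrangle over each pencil. We keep this scheme, replace the projective plane by a building, and obtain the selections from a limit process instead of from composition algebras.

Sections~\ref{sec:padic} and~\ref{sec:geom} contain preliminaries. Section~\ref{sec:constr} reduces the construction of geometries to that of certain graphs. Countable graphs of this kind are constructed in Section~\ref{sec:countable}, and compact ones in Section~\ref{sec:compact}.

\section{Projective spaces over $\Q_p$}\label{sec:padic}

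Fix a prime $p$, and let $X$ be the projective space of dimension $d\geq1$ over $\Q_p$. We represent points by primitive vectors of $\Z_p^{d+1}$, and lines by direct summands of rank two. For $s\geq1$, the points with a given reduction modulo $p^s$ form an \emph{$s$-ball}, and the lines with a given reduction form an \emph{$s$-class}. There are finitely many of each.

Lines in one $s$-class meet the same $s$-balls. A line meets $p+1$ of the $1$-balls. If it meets an $s$-ball, then for $S\geq s$ it meets exactly $p^{S-s}$ of the $S$-balls contained in that ball.

Let $\Lambda$ be an $s$-class, and write $|\Lambda|$ for the union of its lines. Choose a basis of $\Z_p^{d+1}$ whose first two vectors span a line of $\Lambda$, and let $\eta$ be the projection onto the other $d-1$ coordinates. A line belongs to $\Lambda$, or a point to $|\Lambda|$, if and only if $\eta$ vanishes on it modulo $p^s$. In particular $|\Lambda|$ is clopen.

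\begin{lemma}\label{lem:lines}
Let $\Lambda$ be a $2s$-class.
\begin{enumerate}[i.]
\item If $x,x'\in|\Lambda|$ lie in different $(s+1)$-balls, then the line $xx'$ has the same $s$-class as the lines of $\Lambda$.
\item Let $U$ and $U'$ be distinct $r$-balls. There is a locally constant map $g$ from $U\cup U'$ to a finite set such that, for $x\in U\cap|\Lambda|$ and $x'\in U'\cap|\Lambda|$, one has $xx'\in\Lambda$ if and only if $g(x)=g(x')$.
\end{enumerate}
\end{lemma}
\proof
For distinct points $x,x'$, let $n\geq0$ be maximal such that $x'\equiv cx \pmod{p^n}$ for some $c\in\Z_p$. The vectors $x$ and $p^{-n}(x'-cx)$ are independent modulo $p$, so they form a basis of $xx'$. In (i) we have $n\leq s$. Hence $\eta$ vanishes on this basis modulo $p^s$.

For (ii), represent the points of $U$ by normalizing a fixed unit coordinate to $1$, and do likewise for $U'$. On each ball the representatives are constant modulo $p^r$. As $n<r$, we can use the same $n$ and $c$ for all pairs in $U\times U'$. For $x\in|\Lambda|$ the condition $xx'\in\Lambda$ now reads
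$$c\,\eta(x)\equiv\eta(x') \pmod{p^{2s+n}}.$$
Define $g$ on $U$ by the left side of this congruence, and on $U'$ by the right side.
\qed

\begin{lemma}\label{lem:colour}
Let $B$ be a non-empty finite set and $s,N\geq1$. For every sufficiently large $S$ there is a map $\chi:X\to B$, constant on $S$-balls, with the following property. If a line $\ell$ meets an $s$-ball $U$, then $\chi$ takes each value in $B$ on more than $N$ of the $S$-balls in $U$ which meet $\ell$.
\end{lemma}
\proof
Choose the values on the $S$-balls independently and uniformly at random. There is one requirement for each choice of a value, of $U$ and of the $S$-class of $\ell$. Their number is bounded by a polynomial in $p^S$, and each fails with a probability which is exponentially small in $p^S$.
\qed

\section{Geometries}\label{sec:geom}

We follow the conventions of~\cite{KL14}. Consider a set of \emph{vertices}, partitioned into sets $V_i$ indexed by a finite set $I$ of \emph{types}, with a symmetric \emph{incidence} relation between vertices of different types. Sets of mutually incident vertices are \emph{flags}, and flags in which all types occur are \emph{chambers}. A \emph{gallery} is a sequence of chambers in which at most one vertex changes at each step.

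Such a system is a \emph{geometry} if every flag lies in a chamber, every flag missing exactly one type lies in at least three chambers, and any two chambers containing a given flag are joined by a gallery of chambers containing that flag. So all our geometries are thick and residually connected. The vertices incident with all members of a flag form its \emph{residue}, whose \emph{type} is the set of missing types. A residue of type $\{i\}$ is an \emph{$i$-panel}.

A geometry is \emph{compact} if the $V_i$ are compact Hausdorff spaces and incidence is a closed relation. We use the word in the same sense for bipartite graphs.

\subsection{Geometries of type $M$}

A \emph{generalized $m$-gon} is a bipartite graph of diameter $m$ and girth $2m$ in which all degrees are at least three. For $m=\infty$ we mean a tree with such degrees. Let $M=(m_{ij})$ be a Coxeter diagram over $I$. A geometry is \emph{of type $M$} if its residues of type $\{i,j\}$ are generalized $m_{ij}$-gons.

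Two vertices of a bipartite graph, possibly equal, form a \emph{$k$-pair} if $k$ is even and they lie in the same part, or $k$ is odd and they lie in different parts. We will recognize polygons as follows. If all degrees are at least three, there is no cycle of length at most $2k$, and every $k$-pair is at distance at most $k$, then the graph is a generalized $(k+1)$-gon.

The following property of buildings is well known.

\begin{lemma}\label{lem:panels}
Two $i$-panels of a building which share two vertices are equal as sets of vertices.
\end{lemma}
\proof
Let $x\neq x'$ be two shared vertices, and let $\mathcal R$ and $\mathcal R'$ be the sets of chambers containing them. The chambers of $\mathcal R$ which are adjacent to a chamber of $\mathcal R'$ form the projection of $\mathcal R'$ onto $\mathcal R$. By~\cite[Lemma 5.36]{AB08} they are the chambers of one residue of type $J=\{j: m_{ij}=2\}$. Both panels therefore lie in one residue of type $J\cup\{i\}$. As $i$ is an isolated node of its diagram, each panel consists of all its vertices of type $i$.
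\qed

\subsection{Coverings}

A \emph{2-covering} is a type- and incidence-preserving map of geometries which is surjective on flags and induces isomorphisms on the residues of rank at most two. Tits proved that if $M$ has no subdiagram $\mathsf{C}_3$ or $\mathsf{H}_3$, then every geometry of type $M$ is 2-covered by a building~\cite[5.3]{Tit81}. If $M$ has a subdiagram $\mathsf{H}_3$ then none is, since there are no thick buildings of type $\mathsf{H}_3$~\cite{Tit77}.

For $\mathsf{C}_3$ we use a finite obstruction. Take lines $L_n$ ($n\in\Z/4$), three points $a_{n,1},a_{n,2},a_{n,3}$ on each $L_n$, and five more points $b_0,\dots,b_4$ with $b_n$ on $L_n$. Add a line through each of the pairs $\{a_{n,r},a_{n+1,r}\}$, and through $\{b_n,b_{n+1}\}$ for $0\leq n\leq3$. This configuration has no digons or triangles. Let $F_0$ be the disjoint union of its incidence graph and that of its dual, a bipartite graph of girth $8$.

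\begin{lemma}\label{lem:obstruction}
Let $\Gamma$ be a geometry whose diagram has a subdiagram $\mathsf{C}_3$, and whose residues of type $\mathsf{A}_2$ are projective planes over $K=\Q$ or $K=\Q_p$. If a residue belonging to the double edge of this subdiagram contains $F_0$ as a subgraph, then $\Gamma$ is not 2-covered by a building.
\end{lemma}
\proof
Otherwise $F_0$ lies in the residue of a point in a thick building of type $\mathsf{C}_3$ with planes over $K$. As $K$ is a field of characteristic zero, this building is the polar space of a reflexive sesquilinear form~\cite[Ch.~8]{Tit74}. The form is bilinear because $K$ has no non-trivial automorphism. Thus the projections between opposite lines of the residual quadrangle are induced by linear maps.

The lines $L_n$ and $L_{n+1}$ are opposite, being opposite sides of an ordinary quadrangle. The product of the projections $L_0\to L_1\to L_2\to L_3\to L_0$ fixes the three points $a_{0,r}$ and maps $b_0$ to $b_4\neq b_0$. This is impossible in $\mathsf{PGL}(2,K)$.
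\qed

\section{Geometries from polygonal covers}\label{sec:constr}

Let $M$ be a Coxeter diagram over $I$, and let $E$ be the set of pairs $e=\{i,j\}$ with $4\leq m_{ij}<\infty$. Let $M_0$ be the diagram in which these labels are replaced by $2$. We construct a geometry $\Gamma$ of type $M$ from a thick building $\Delta$ of type $M_0$ and one graph for each $e\in E$.

\subsection{Construction of $\Gamma$}

Denote the vertex sets of $\Delta$ by $V_i$. For $e=\{i,j\}\in E$ let $\Delta_e$ be the incidence graph on $V_i\cup V_j$. We call the residues of type $e$ in $\Delta$ \emph{grids}. A grid is a complete bipartite graph on an $i$-panel and a $j$-panel.

A \emph{polygonal cover} of $\Delta_e$ is a surjective graph morphism $\pi:G_e\to\Delta_e$ such that
\begin{itemize}
\item each vertex $u$ has exactly one neighbour over each neighbour of $\pi(u)$,
\item the preimage of each grid is a generalized $m_{ij}$-gon.
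\end{itemize}

Suppose that such a cover is given for each $e\in E$. The vertices of type $i$ of $\Gamma$ are the pairs $[a,b]$, where $a\in V_i$ and $b=(b_e)$ consists of a vertex $b_e\in G_e$ over $a$ for each $e\in E$ containing $i$. Vertices $[a,b]$ and $[a',b']$ of types $i\neq j$ are incident if $a$ and $a'$ are incident and, in case $e=\{i,j\}$ belongs to $E$, the vertices $b_e$ and $b'_e$ are adjacent.

\begin{remark}
The first condition on $G_e$ takes the place of the incidence rule $\phi(a)=b$ of~\cite{SS17}. Copies of one fixed projective space also appear in the constructions for $\mathsf{C}_n$ and $\mathsf{H}_4$ in~\cite{Str15}.
\end{remark}

\subsection{$\Gamma$ is a geometry of type $M$}

\begin{prop}\label{prop:geometry}
The system $\Gamma$ is a geometry of type $M$. Up to isomorphism, its residues of type $e\in E$ are the preimages of the grids in $G_e$, and its other residues of rank at most two are those of $\Delta$. If $\Delta$ and the $G_e$ are compact and the maps $\pi$ are continuous, then $\Gamma$ is compact.
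\end{prop}
\proof
Let $\alpha$ be a flag of $\Gamma$ with set of types $J$, and let $\bar\alpha$ be the flag of $\Delta$ formed by its first entries. A vertex $[a,b]$ of type $i\notin J$ is incident with $\alpha$ if and only if two conditions hold. First, $a$ is incident with $\bar\alpha$. Second, for each $e=\{i,j\}\in E$ with $j\in J$, the vertex $b_e$ is the unique neighbour over $a$ of the $e$-coordinate of the vertex of type $j$ in $\alpha$. The coordinates $b_e$ with $e\cap J=\emptyset$ are unrestricted.

Hence every extension of $\bar\alpha$ lifts to an extension of $\alpha$, and the residues of rank at most two are as stated. In particular galleries of $\Delta$ lift.

Let $c$ and $c'$ be chambers containing $\alpha$. To join them by a gallery containing $\alpha$, we may assume that $\bar c=\bar c'$, after lifting a gallery containing $\bar\alpha$. A chamber over $\bar c$ amounts to a choice, for each $e\in E$, of an edge of $G_e$ over the corresponding edge of $\bar c$. The choices for $c$ and $c'$ agree whenever $e$ meets $J$. Changing the choice for one $e$ disjoint from $J$ affects only the two vertices with type in $e$. As the residues of type $e$ are connected, each such change is realized by a gallery containing $\alpha$.

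Finally, the vertex sets and the incidence relation of $\Gamma$ are defined by closed conditions in finite products of the given spaces.
\qed

\section{Countable geometries}\label{sec:countable}

\subsection{Statement of results}

\begin{theorem}\label{thm:countable}
For every Coxeter diagram $M$ of finite rank there is a countable geometry of type $M$. It can be chosen not to be 2-covered by a building if and only if $M$ has a subdiagram $\mathsf{C}_3$ or $\mathsf{H}_3$.
\end{theorem}

The labels of $M_0$ are $2$, $3$ and $\infty$, so we can take for $\Delta$ the building of a split Kac--Moody group over $\Q$ (see~\cite{Tit87}). It is countable, its panels are infinite, and its residues of type $\mathsf{A}_2$ are planes over $\Q$. By Section~\ref{sec:geom} and Proposition~\ref{prop:geometry}, the theorem follows from the next lemma.

\subsection{Free polygonal covers}

We adapt the free construction of polygons from~\cite{Tit77}.

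\begin{lemma}
For each $e=\{i,j\}\in E$ the graph $\Delta_e$ has a countable polygonal cover. If $m_{ij}=4$, it can be chosen to contain $F_0$ over some grid.
\end{lemma}
\proof
Put $k=m_{ij}-1\geq3$. We build an increasing sequence of finite graphs $H$ with vertices in $(V_i\cup V_j)\times\N$. We require that the projection $\pi:H\to\Delta_e$ is a morphism which is injective on the neighbours of each vertex, and that no cycle of length at most $2k$ lies over a grid. If $k=3$, start with a copy of $F_0$ which projects injectively into a grid. Otherwise start with the empty graph. There are two kinds of tasks.

The first is given by a vertex $u$ and a neighbour $a$ of $\pi(u)$. Add $u$ to $H$ if necessary. If it has no neighbour over $a$, join it to a new vertex over $a$. This preserves the requirements.

The second is given by a grid $R$ and a $k$-pair $u,w$ over $R$. Add $u$ and $w$ if necessary. If their distance in the part of $H$ over $R$ exceeds $k$, then it is at least $k+2$. In that case join them by a path of length $k$ whose inner vertices lie over distinct vertices of $R\setminus\pi(H)$. Injectivity on neighbours is preserved. A new cycle over a grid $R'$ contains the whole path. As $k\geq3$, the image of this path has two vertices of each type, so $R'=R$ by Lemma~\ref{lem:panels}. The cycle therefore has length at least $2k+2$.

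There are countably many tasks. After performing all of them, the union of the graphs $H$ is a polygonal cover.
\qed

\section{Compact geometries}\label{sec:compact}

\subsection{Statement of results}

\begin{theorem}\label{thm:compact}
Let $M$ be a Coxeter diagram for which $M_0$ is spherical, for instance any spherical diagram. Then there is a compact, metrizable, totally disconnected geometry of type $M$ whose panels are Cantor sets. If $M$ has a subdiagram $\mathsf{C}_3$ or $\mathsf{H}_3$, it can be chosen not to be 2-covered by a building.

In particular, there is an infinite compact generalized $m$-gon for every integer $m\geq3$.
\end{theorem}

From now on $X$ and $Y$ are projective spaces over $\Q_p$ of finite positive dimension. We regard $X\sqcup Y$ as a complete bipartite graph, and a \emph{grid} is the union of a line of $X$ and a line of $Y$. We also fix $k\geq3$, and a finite subgraph $F$ of $X\sqcup Y$ without cycles of length at most $2k$.

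\begin{prop}\label{prop:cover}
There is a compact, metrizable, totally disconnected bipartite graph $G$ with a continuous surjective morphism $\pi:G\to X\sqcup Y$ such that
\begin{enumerate}[i.]
\item each vertex $u$ has exactly one neighbour over each neighbour of $\pi(u)$,
\item the preimage of each grid is a generalized $(k+1)$-gon,
\item $F$ lifts to a subgraph of $G$.
\end{enumerate}
\end{prop}

Let us first deduce Theorem~\ref{thm:compact}. Take for $\Delta$ the compact building of the split simply connected group of type $M_0$ over $\Q_p$. The space $V_i$ embeds continuously in the projective space of the $i$-th fundamental representation, as the orbit of the highest weight line. Under the subgroup $\mathsf{SL}_2$ of the $i$-th simple root, the highest weight vector generates the standard module. Hence the $i$-panels are mapped onto projective lines.

For $e=\{i,j\}\in E$ apply Proposition~\ref{prop:cover} to these two projective spaces, with $k=m_{ij}-1$. Let $F$ be a copy of $F_0$ in a grid of $\Delta$ if $k=3$, and the empty graph otherwise. The vertices and edges of $G$ which lie over $\Delta_e$ form a compact polygonal cover. Proposition~\ref{prop:geometry} gives a compact geometry of type $M$. It is metrizable and totally disconnected, and its panels are homeomorphic to the projective line over $\Q_p$. The assertion on coverings follows from Section~\ref{sec:geom}.

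The rest of the paper proves Proposition~\ref{prop:cover}.

\paragraph{Sketch of proof. --} A free construction starts with large girth and adds paths. We start with small diameter and remove cycles, by splitting vertices into finitely many copies. Each splitting has to keep all $k$-pairs joined, over all grids at once. In Section~\ref{sec:select} we separate neighbours lying over the same point, and in Sections~\ref{sec:rings} and~\ref{sec:control} we remove short cycles. The graph $G$ is the inverse limit.

\subsection{Approximations}

An \emph{approximation} is a bipartite graph $G$ whose vertex set is a non-empty clopen subset of $(X\sqcup Y)\times B$, for some finite set $B$, and whose adjacency is a clopen relation between the vertices over $X$ and those over $Y$. We write vertices as $[a,b]$, put $\pi[a,b]=a$, and require the following.
\begin{itemize}
\item[(A1)] Each vertex $u$ has at least one neighbour over each neighbour of $\pi(u)$.
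\item[(A2)] Each $k$-pair over a grid $R$ is joined by a walk of length $k$ over $R$.
\item[(A3)] $F$ lifts to a subgraph of $G$.
\end{itemize}
Walks may repeat vertices, so $X\sqcup Y$ itself is an approximation. A \emph{refinement} of $G$ is an approximation $G'$ with a continuous morphism $G'\to G$ commuting with $\pi$.

Vertices with the same neighbours are \emph{twins}. An \emph{$s$-cell} is a set of vertices of the form $U\times\{b\}$, with $U$ an $s$-ball. By compactness, for all large $s$ the vertex set is a union of $s$-cells, each consisting of twins. We call such an $s$ a \emph{level} of $G$.

\subsection{Selecting neighbours}\label{sec:select}

\begin{lemma}\label{lem:select}
Every approximation $G$ has a refinement $G'$ with the following property. If two neighbours of a vertex over $X$ lie over the same point of $Y$, then they have the same image in $G$. The same holds with $X$ and $Y$ interchanged.
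\end{lemma}
\proof
Let $s$ be a level of $G$, and let $n$ exceed the number of vertices of $F$. Take $\chi:Y\to B$ as in Lemma~\ref{lem:colour}, with $N=2n$ and with $S\geq s$ so large that the vertices of $F$ lie in distinct $S$-balls.

A \emph{selection} for a vertex $u$ over $X$ is a map $\phi:Y\to B$, constant on $S$-balls, such that $u$ is adjacent to $[y,\phi(y)]$ for all $y$. This notion depends only on the $s$-cell of $u$. By (A1) we can fix for each such cell a selection which takes the value $\chi(y)$ whenever $[y,\chi(y)]$ is a neighbour of $u$. Call a selection \emph{admissible} if it differs from the fixed one on at most $n$ of the $S$-balls.

To obtain $G'$, keep the vertices over $Y$, and replace each $u$ over $X$ by the pairs $(u,\phi)$ with $\phi$ admissible for $u$. Let $(u,\phi)$ be adjacent to $[y,b]$ if and only if $\phi(y)=b$. The stated property is then clear. Any $n$ or fewer neighbours of $u$ over distinct $S$-balls are adjacent to a common lift of $u$. This gives (A1) and (A3).

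For (A2), take a $k$-pair of $G'$ over $R$, and a walk of length $k$ over $R$ between the images in $G$. As $k\geq3$, an inner vertex of the walk is next to at most one end. So we can lift the inner vertices over $X$ in such a way that those next to an end remain adjacent to it. An inner vertex $[y,b]$ over $Y$ now lies between two lifted vertices $(u,\phi)$ and $(u',\phi')$. By the choice of $\chi$, the $s$-ball of $y$ contains a point $y'\in R$ with $\chi(y')=b$ at which both $\phi$ and $\phi'$ agree with the fixed selections. Since $[y',b]$ is a twin of $[y,b]$ in $G$, we get $\phi(y')=\phi'(y')=b$. Replacing each such $[y,b]$ by $[y',b]$ gives the required walk.
\qed

\subsection{Removing short cycles}\label{sec:rings}

Let $2\leq j\leq k$. A \emph{ring} in an approximation consists of pairwise disjoint clopen sets of vertices $C_i$ and balls $U_i\supseteq\pi(C_i)$, indexed by $i\in\Z/2j$. We require that the $U_i$ are $r$-balls for a common $r$, that they lie alternately in $X$ and $Y$, that $U_{i-1}\neq U_{i+1}$, and that each contains at most one vertex of $F$.

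A \emph{ring edge} is an edge between some $C_i$ and $C_{i+1}$. A \emph{ring cycle} is a cycle $(w_i)$ with $w_i\in C_i$ which lies over a grid. By taking preimages, a ring gives a ring in every refinement.

\begin{lemma}\label{lem:main}
Let $G$ be an approximation with a ring, and let $P\subseteq C_0$ be a clopen set of twins. There is a refinement $G'$ such that no ring cycle of $G'$ meets the preimage of $P$, and such that each vertex of $C_0\setminus P$ has a single lift, which is adjacent to all lifts of its neighbours.
\end{lemma}

We construct $G'$ here, and postpone the verification of (A2) to Section~\ref{sec:control}.

Choose a level $s\geq r$ for which $P$ and all $C_i$ are unions of $s$-cells. By a class of grids we mean a pair of classes of lines, one in $X$ and one in $Y$. For a grid $R$ and an $s$-cell $v\subseteq C_j$, let $Z(R,v)$ be the set of vertices on those ring cycles over $R$ which meet both $P$ and $v$. An \emph{index} is a pair $\iota=(\Lambda,v)$, where $\Lambda$ is a $2s$-class of grids and $v$ is such a cell. There are finitely many indices. Put
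$$Z(\iota)=Z(\Lambda,v)=\bigcup_{R\in\Lambda}Z(R,v).$$

Grids in one $s$-class meet the same $s$-balls. We can therefore move a ring cycle from one such grid to another, by moving its vertices within their cells. It follows that $Z(\Lambda,v)$ is the part over $|\Lambda|$ of a union of cells, so it is clopen. It also follows that
\begin{equation}\label{eq:transfer}
Z(\Lambda,v)\cap\pi^{-1}(R)\subseteq Z(R,v)
\end{equation}
whenever $R$ has the same $s$-class as the grids in $\Lambda$. Note that $Z(\Lambda,v)\cap C_0\subseteq P$ and $Z(\Lambda,v)\cap C_j\subseteq v$.

For each $i$ and $\Lambda$, Lemma~\ref{lem:lines}(ii) gives a map $g_{i,\Lambda}:U_{i-1}\cup U_{i+1}\to D$, where one finite set $D$ serves for all these maps. The \emph{slots} of a vertex $u$ are the pairs $(\iota,q)$ with $u\in Z(\iota)$ and $q\in D$. An edge $uw$ is \emph{active} for $\iota=(\Lambda,v)$ if it is a ring edge and $u,w\in Z(\iota)$. In that case, with $u\in C_i$, we say that it \emph{uses} the slot $(\iota,g_{i,\Lambda}(\pi(w)))$ of $u$.

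If $R\in\Lambda$ and $u\in Z(R,v)\cap C_i$, then $R$ meets both $U_{i-1}$ and $U_{i+1}$, so $g_{i,\Lambda}$ is constant on $R\cap(U_{i-1}\cup U_{i+1})$. Hence the edges at $u$ over $R$ which are active for $(\Lambda,v)$ all use the same slot of $u$. We call it the \emph{$R$-slot} of $u$ for this index.

Let $T=\{1,2,3\}$ be a set of \emph{tokens}. A vertex of $G'$ is a vertex $u$ of $G$ together with an entry in each of its slots. The entries are tokens if $u\notin P$, and surjections $T\to\{+,-\}$ if $u\in P$. Give the vertices of $C_i$ the \emph{sign} $+$ if $0<i<j$, and the sign $-$ if $-j<i<0$. We say that
\begin{itemize}
\item two tokens \emph{match} if they are equal,
\item a surjection $f$ and a token $t$ \emph{match} if $f(t)$ is the sign of the vertex carrying $t$.
\end{itemize}
Two vertices of $G'$ are adjacent if their images form an edge and, for each index for which this edge is active, the entries in the two slots used match.

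All these conditions are clopen, and there are finitely many ways to fill the slots. The vertices of $C_0\setminus P$ have no slots and lie on no active edge, as the lemma requires.

Every entry at one end of an active edge is matched by some entry at the other end. So an edge can be lifted starting from any lift of either end. This gives (A1). A lift of $F$ to $G$ meets each $C_i$ at most once and has no cycle of length $2j$, so its ring edges form a forest. We lift these one at a time, and the other edges impose no condition. This gives (A3).

Suppose that a ring cycle of $G'$ over $R$ meets the preimage of $P$. Its image lies in some $Z(R,v)$, and all its edges are active for $(\Lambda,v)$, where $\Lambda$ is the $2s$-class of $R$. Outside $P$, the $R$-slots for this index along the cycle all contain the same token $t$. The surjection $f$ in the $R$-slot at $P$ then satisfies both $f(t)=+$ and $f(t)=-$. So no such cycle exists.

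\subsection{Distance control}\label{sec:control}

Fix a walk in $G$ and lifts of its two ends. We say that the walk \emph{lifts} if it is the image of a walk in $G'$ between these two vertices. An index \emph{binds} the walk if all its edges are active for the index, and at each inner position the two edges use the same slot for it.

The conditions for different indices are independent. For one index they split into chains of consecutive edges, linked by common slots. Here repeated vertices of the walk are lifted independently. A chain with at most one prescribed end can be filled in step by step. Consequently \emph{only binding indices can prevent a walk from lifting}.

Call a walk of ring edges \emph{straight} if it runs around the ring in a fixed direction. A walk of length $k\geq3$ has an inner vertex over $X$ and one over $Y$. Applying Lemma~\ref{lem:lines}(ii) at both of them shows:
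\begin{equation}\label{eq:straight}
\text{if $(\Lambda,v)$ binds a straight walk of length $k$ over $R$, then $R\in\Lambda$.}
\end{equation}
By~\eqref{eq:transfer}, the slots used by such a walk for this index are the $R$-slots.

\begin{lemma}
The graph $G'$ satisfies (A2).
\end{lemma}
\proof
Let $w',z'$ be a $k$-pair of $G'$ over a grid $R$, with images $w,z$ in $G$. We need a walk of length $k$ over $R$ from $w$ to $z$ which lifts.

By (A2) for $G$ there is a walk $(w_0,\dots,w_k)$ over $R$ from $w$ to $z$. Move the inner vertices $w_1$ and $w_2$ within their $s$-cells, staying over $R$, so that $w_0,w_2$ lie over different $(s+1)$-balls, and so do $w_1,w_3$. If no index binds this walk, we are done. If $(\Lambda',v)$ binds it, then all its vertices lie over $|\Lambda'|$. By Lemma~\ref{lem:lines}(i), the grid $R$ has the same $s$-class as the grids in $\Lambda'$. By~\eqref{eq:transfer} we may therefore assume that $w,z\in Z(R,v)$.

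Put $h(u)=|i|$ for $u\in C_i$ and $-j<i\leq j$. Choose ring cycles over $R$ through $w$ and through $z$ which meet $P$ and $v$. Both $P$ and $v$ consist of twins, so arcs of these cycles combine to two walks from $w$ to $z$ over $R$:
\begin{itemize}
\item a walk \emph{through $P$}, of length $h(w)+h(z)$,
\item a walk \emph{through $v$}, of length $2j-h(w)-h(z)$.
\end{itemize}
Both numbers have the parity of $k$. There is one exception to this description: if one of the numbers is $0$, then $w$ and $z$ are twins, and we take a walk of length $2$ instead. In that case $k$ is even, so $2\leq k-2$.

Suppose that one of the two numbers is less than $k$. We then have a walk of length at most $k-2$. A line meets at least three $r$-balls, so by (A1) some edge at $w$ over $R$ is not a ring edge. Going back and forth along it, we prolong the walk to length $k$. No index binds the result, so it lifts.

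We are left with $j=k$ and $h(w)+h(z)=k$. Let $\Lambda$ be the $2s$-class of $R$. Up to interchanging $w$ and $z$ there are three cases.

\emph{Case 1: $w\in P$ and $z\in v$.} There are straight walks of length $k$ over $R$ from $w$ to $z$ with inner vertices of either sign. By~\eqref{eq:straight}, and as $z\in v$, only $(\Lambda,v)$ can bind them. Let $f$ and $t$ be the entries of $w'$ and $z'$ in the $R$-slots for this index. The walk of sign $f(t)$ lifts.

\emph{Case 2: $w$ and $z$ have the same sign.} Take the walk through $P$. For a binding index, copy the two prescribed tokens from the ends towards $P$. At $P$ we need a surjection which maps both tokens to the common sign. It exists because $T$ has three elements. So the walk lifts.

\emph{Case 3: $w$ and $z$ have opposite signs.} For each cell $v'\subseteq C_j$ with $w,z\in Z(R,v')$, compare the tokens of $w'$ and $z'$ in the $R$-slots for $(\Lambda,v')$.

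If they agree for some $v'$, take the walk through $v'$. It is straight and meets $v'$, so only $(\Lambda,v')$ can bind it. As the tokens agree, it lifts.

If they differ for every $v'$, take the walk through $P$, which is straight as well. By~\eqref{eq:straight} and~\eqref{eq:transfer}, each binding index is one of the $(\Lambda,v')$ just considered. It asks for a surjection with prescribed opposite values on two different tokens, and such a surjection exists. So this walk lifts.
\qed

This completes the proof of Lemma~\ref{lem:main}.

\subsection{Passing to the limit}

\begin{lemma}\label{lem:ring}
An approximation with a ring has a refinement without ring cycles.
\end{lemma}
\proof
Partition $C_0$ into finitely many clopen sets of twins $P_1,\dots,P_n$, and apply Lemma~\ref{lem:main} to their preimages in turn. By the last assertion of that lemma, the sets not yet treated still consist of twins after each step. A ring cycle of a refinement maps to a ring cycle, so no ring cycle reappears over a set already treated.
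\qed

\emph{Proof of Proposition~\ref{prop:cover}.} An approximation has countably many clopen subsets, and hence countably many rings. By a diagonal enumeration we obtain a sequence of refinements
$$X\sqcup Y=G_0\longleftarrow G_1\longleftarrow G_2\longleftarrow\cdots$$
in which each of the two versions of Lemma~\ref{lem:select} is applied infinitely often, and Lemma~\ref{lem:ring} is eventually applied to the preimage of every ring of every $G_t$.

Let $G$ be the inverse limit, in which two vertices are adjacent if their images in every $G_t$ are. It is compact, metrizable and totally disconnected. It satisfies (A1), (A2) and (A3), because in each case the required neighbours, walks or lifts in the $G_t$ form an inverse system of non-empty compact spaces. In particular $\pi$ is surjective and (iii) holds.

Two neighbours of a vertex of $G$ which lie over the same point have the same image in infinitely many $G_t$, by Lemma~\ref{lem:select}. Hence they are equal. Together with (A1) this proves (i).

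Suppose that $(w_i)$ is a cycle of $G$ over a grid, of length $2j\leq2k$. By (i) we have $\pi(w_{i-1})\neq\pi(w_{i+1})$ for all $i$. Choose $t$ such that the $w_i$ have distinct images in $G_t$. Sufficiently small clopen neighbourhoods of these images, with small balls around the points $\pi(w_i)$, form a ring. The image of our cycle is then a ring cycle in every later $G_{t'}$. This contradicts the choice of the sequence.

So the preimage of a grid has no cycle of length at most $2k$. Its degrees are infinite by (i), and its $k$-pairs are at distance at most $k$ by (A2). It is therefore a generalized $(k+1)$-gon.
\qed

\begin{remark}
Taking for $X$ and $Y$ projective lines shows that, for $m\geq4$, every finite bipartite graph of girth at least $2m$ is a subgraph of a compact generalized $m$-gon.
\end{remark}

\begin{remark}
The construction depends on clopen partitions, and says nothing about geometries with connected panels. We have not determined the automorphism groups of the examples.
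\end{remark}

\end{document}
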